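\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Cay}{\mathop{\mathrm{Cay}}}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sd}{\mathbin{\triangle}}
\def\Zent#1{{\bf Z}({#1})}
\def\cent#1#2{{\bf C}_{{#1}}({#2})}
\def\gen#1{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{facts}{Facts}

\begin{document}
\title[Bipartite regular representations]{The classification of bipartite graphical regular representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove the two conjectures of Du, Feng and Spiga on bipartite regular representations. Let $R$ be a finite group of order greater than $64$ and let $M$ be a subgroup of index $2$.

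First, we show that $R$ has a GRR with parts $M$ and $R\setminus M$, unless a non-identity automorphism of $R$ fixes or inverts each element of $R\setminus M$. Next, we show that $R$ always has a DRR with these parts. The bound $64$ is best possible in both statements. The proof is an induction whose base, the groups of order less than $512$, is the computation of Du, Feng and Spiga.
\end{abstract}
\maketitle

\section{Introduction}
All groups in this paper are finite. For a subset $S$ of a group $R$, the \emph{Cayley digraph} $\Cay(R,S)$ has vertex-set $R$ and arcs $(sv,v)$, where $s\in S$ and $v\in R$. It is a graph when $S=S^{-1}$. We regard $R$, acting by right multiplication, as a subgroup of $\Aut(\Cay(R,S))$. If there are no other automorphisms, the digraph is a \emph{DRR}, and if it is also a graph, it is a \emph{GRR}. The groups with a DRR were determined by Babai~\cite{Babai}, and the corresponding classification for GRRs was completed by Hetzel~\cite{Hetzel} and Godsil~\cite{Godsil}.

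Let $M$ be a subgroup of index $2$ in $R$. The pair $(R,M)$ \emph{admits a bipartite DRR} (or \emph{GRR}) if $\Cay(R,S)$ is a DRR (or GRR) for some $S\subseteq R\setminus M$. Du, Feng and Spiga observed that a non-identity automorphism fixing or inverting each element of $R\setminus M$ rules out a bipartite GRR, and they found all pairs having such an automorphism.

\begin{theorem}[{\cite[Theorem~1.1]{DFS}}]\label{thm:DFS}
Let $|R:M|=2$. Some non-identity $\varphi\in\Aut(R)$ satisfies $g^\varphi\in\{g,g^{-1}\}$ for all $g\in R\setminus M$ exactly in the following cases:
\begin{enumerate}
\item[(I)] $M$ is abelian, and not all elements of $R\setminus M$ are involutions;
\item[(II)] some $a\in R\setminus M$ inverts an abelian subgroup $Z$ of index $2$ in $M$, and $1\ne a^2\in Z\cap\Zent R$;
\item[(III)] $|M:\Zent M|=4$, and some $a\in R\setminus M$ of order $4$ inverts $\Zent M$, satisfies $\gamma_2(M)=\gen{a^2}$, and has $(am)^2\neq1$ for some $m\in M\setminus\Zent M$.
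\end{enumerate}
\end{theorem}

They conjectured that this is the only obstruction to a bipartite GRR, and that there is no obstruction to a bipartite DRR, apart from two explicit lists of groups of order at most $64$ \cite[Conjectures~1.2 and~1.6]{DFS}. Our main result turns Theorem~\ref{thm:DFS} into the conjectured classification.

\begin{theorem}\label{thm:GRR}
Let $|R|>64$ and $|R:M|=2$. Then $(R,M)$ admits a bipartite GRR if and only if none of {\rm (I), (II), (III)} holds.
\end{theorem}

\begin{theorem}\label{thm:DRR}
Let $|R|>64$ and $|R:M|=2$. Then $(R,M)$ admits a bipartite DRR.
\end{theorem}

Both statements fail for the elementary abelian group of order $64$. The groups of order at most $64$ are dealt with in~\cite[Tables~1 and~2]{DFS}, so we obtain the following.

\begin{corollary}
Conjectures~$1.2$ and~$1.6$ of~\cite{DFS} are true.
\end{corollary}

For abelian $M$, Theorem~\ref{thm:DRR} is in~\cite[Corollary~1.5]{DFS}; see also~\cite{DFS2} for abelian $R$. The generalised dihedral case also follows from the classification of Haar graphical representations by Morris and Spiga~\cite{MS}. We do not use these results. Counting methods show that almost all Cayley digraphs, Cayley graphs and Haar graphs have as few automorphisms as possible~\cite{GSX,MS0,XZ}, but they apply only to very large groups: for Haar graphs, the bound recorded in~\cite{MS} is $2^{83}$. In order to reach every order, we construct the connection sets. Note that, with $R=M\times C_2$, Theorem~\ref{thm:GRR} contains the GRR theorem for non-abelian groups $M$ of order greater than $32$.

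Several ideas come from earlier work. Extending a representation from a subgroup is classical, see Imrich and Watkins~\cite{IW}. The use of normalisers and transfer for $2$-groups is due to Godsil~\cite{Godsil2}. The strategy of first recognising the sets $\{g,g^{-1}\}$ and then separating $g$ from $g^{-1}$ is made systematic by Leemann and de la Salle~\cite{LS}. From~\cite{MS} we take the use of bipartite complements and the sets $L_s(y)$ of Section~\ref{sec:prel}.

\subsection{General comments}
\begin{notation}
The elements of $M$ are \emph{even} and those of $R\setminus M$ are \emph{odd}. A subgroup $H\nleq M$ is \emph{odd}; we put $H^+:=H\cap M$ and identify $H$ with the pair $(H,H^+)$. We call $H$ \emph{generalised dihedral} if its odd elements are involutions, and \emph{dicyclic} if they all have the same non-identity square. Thus (II) says that $R$ has a dicyclic odd subgroup of index $2$. We write $R\in\E$ if $M$ is abelian, or (II) or (III) holds.

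We put $g^\pm:=\{g,g^{-1}\}$ and $X^\pm:=X\cup X^{-1}$. An automorphism $\varphi$ \emph{displaces} $g$ if $g^\varphi\notin g^\pm$. A set $X$ is \emph{aperiodic} if $Xz\ne X$ for all $z\ne1$. Once a connection set $S$ has been chosen, $A:=\Aut(\Cay(R,S))$, the \emph{neighbours} of $v$ are the elements of $Sv$, and the \emph{weight} of a coset is the number of elements of $S$ in it.
\end{notation}

\begin{remark}\label{rem:comp}
The computation described in~\cite[Remark~1.8]{DFS} establishes Theorems~\ref{thm:GRR} and~\ref{thm:DRR} for $64<|R|<512$. We quote this as the base of our induction and have not repeated it. No other computation is needed. The classification of the finite simple groups is used only in Lemma~\ref{l:soluble}.
\end{remark}

\begin{facts}
\begin{enumerate}
\item\label{f:schur} (Schur, see~\cite[Chapter~IV]{Wielandt}.) Let $R\le A\le\mathrm{Sym}(R)$ and let $A_1$ be the stabiliser of $1$. Call $X\subseteq R$ \emph{invariant} if $A_1$ preserves it; equivalently, $(Xv)^\sigma=Xv^\sigma$ for all $\sigma\in A$ and $v\in R$. If $X$ and $Y$ are invariant, so are $X^{-1}$, $XY$ and $\gen X$, and the number of factorisations $g=xy$ with $x\in X$ and $y\in Y$ is constant on each $A_1$-orbit. Hence so are $|X\cap gX|$ and $|X\cap Xg|$. The right cosets of an invariant subgroup are permuted by $A$. If $g^\pm$ is invariant, then $A$ permutes the cycles of $\Cay(R,g^\pm)$ and each $(g^i)^\pm$ is invariant. The fixed points of $A_1$ form a subgroup $F=F(A)$, and $A=R$ if and only if $F=R$. An element of $A_1$ normalising $R$ is an automorphism of $R$. We use all this without reference.
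\item\label{f:miller} (Miller's $3/4$ argument.) Let $L\le G$, let $\psi:L\to G$ be a homomorphism and let $Y:=\{y\in L\mid y^\psi=y^{-1}\}$. If $L$ is abelian, then $Y$ is a subgroup. If $|Y|>3|L|/4$, then $L$ is abelian and $Y=L$. Indeed, $y\in Y$ commutes with each element of $Y\cap y^{-1}Y$, which is more than half of $L$.
\item\label{f:lift} (Gasch\"utz~\cite{Ga1}.) If $G$ can be generated by $d$ elements, then every generating $d$-tuple of a quotient of $G$ lifts to a generating $d$-tuple of $G$.
\item\label{f:crown} (Gasch\"utz~\cite{Ga2}, see also~\cite[Theorem~1.4]{DVL}.) A soluble group which is not $2$-generated has a quotient $C_q^3$ with $q$ prime, or a quotient $(V\times V)\rtimes X$ with $X\ne1$ and $V$ a faithful irreducible $X$-module.
\item\label{f:tate} (Tate, see~\cite[Satz~IV.4.7]{Huppert}.) If $P$ is a Sylow $2$-subgroup of $G$, $N\unlhd G$ and $N\cap P\le\Phi(P)$, then $N$ has a normal $2$-complement.
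\item\label{f:QR} Let $\Sigma_p$ be the set of non-zero squares modulo a prime $p\ge5$. The cyclotomic numbers of order $2$ give $|\Sigma_p\sd(\Sigma_p+t)|\ge(p-1)/2$ and $t-\Sigma_p\ne\Sigma_p$, for every $t\neq0$.
\end{enumerate}
\end{facts}

\section{Preliminary lemmas}\label{sec:prel}

\begin{lemma}\label{l:E}
Let $H\in\E$ be an odd subgroup of $R$.
\begin{enumerate}
\item[(a)] Every odd subgroup of $H$ is in $\E$.
\item[(b)] $H=Q\rtimes P$, where $Q$ is abelian of odd order and $P$ is a $2$-group whose squares centralise $Q$. In particular, $H$ is supersoluble, and $H^+$ is abelian if $P$ is cyclic.
\item[(c)] If $H^+$ is non-abelian, then it has an abelian subgroup of index $2$, and the odd elements of $H$ invert $\Zent{H^+}$. If $|H^+:\Zent{H^+}|>4$, then this abelian subgroup is unique and $H$ satisfies {\rm(II)}.
\item[(d)] If all odd elements of $R$ invert the subgroup $Y\le M$, then $HY\in\E$.
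\end{enumerate}
\end{lemma}
\begin{proof}
In (d), $Y$ is central in $M$. So everything is clear when $H^+$ is abelian. Otherwise let $Z$ be as in (II), or let $Z:=\Zent{H^+}$ in case (III). In both cases $\Zent{H^+}\le Z$, and (b) and (c) follow, with $Q$ the Hall $2'$-subgroup of $Z$. If $L\le H$ is odd and $L^+$ is non-abelian, then $LZ=H$. Multiplying $a$, and $m$ in (III), by elements of $Z$ does not affect the conditions, so they pass to $L$. For (d), replace $Z$ by $ZY$.
\end{proof}

\begin{lemma}\label{l:local}
If every $4$-generated odd subgroup of $R$ is in $\E$, then $R\in\E$.
\end{lemma}
\begin{proof}
We may assume that $M$ is non-abelian. Put $Z:=\Zent M$. Let $x,y\in M$ with $[x,y]\ne1$, and let $w\in M$ commute with both. Lemma~\ref{l:E}(c), applied to $\gen{x,y,w,a}$, shows that every odd $a$ inverts $w$; so $w\in Z$. Thus odd elements invert $Z$, and $\cent Mu$ is abelian for each $u\in M\setminus Z$. By Lemma~\ref{l:E}(d), every odd subgroup generated by $Z$ and four elements is in $\E$.

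Suppose that some $L=\gen{Z,x,y,a}$, with $x,y,a$ as above, has $|L^+:Z|>4$. Let $B$ be the abelian subgroup of index $2$ in $L^+$, and rechoose $a\in L$ so that $a$ inverts $B$ and $1\ne a^2\in B$. The group $C:=\cent MB$ is abelian. For $w\in M$, the abelian subgroup $B_w$ of index $2$ in $\gen{L,w}^+$ meets $L$ in $B$, and hence $B_w=C\cap\gen{L,w}$. The coset of $B_w$ inverting $B_w$ meets $L$, necessarily in $Ba$. Therefore $M=CL^+$, $|M:C|=2$ and $a$ inverts $C$. This is (II).

Now suppose that always $|L^+:Z|=4$. Then $M/Z$ is an elementary abelian $2$-group, and each non-abelian $\gen{Z,x,y}$ is normal in $R$ and contains the squares of all odd elements. If $|M:Z|=4$, then $R=L\in\E$; so assume $|M:Z|\ge8$. If $Z<D\le M$ with $D$ non-abelian and $|D:Z|=8$, then $D\gen a\in\E$ has even part $D$, for every odd $a$. So
\begin{equation}\label{eq:D}
D\text{ has a unique abelian subgroup of index $2$, and an element of $Da$ inverts it.}
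\end{equation}
Fix one such abelian subgroup $B$, an odd $a$ inverting $B$ with $1\ne a^2\in B$, and $u\in B\setminus Z$. Put $C:=\cent Mu$. Applying~\eqref{eq:D} to $\gen{Z,u,w,x}$, with $w\in C$ and $x\in M\setminus C$, we see that $a$ inverts $C$. If $|M:C|=2$, then (II) holds.

Otherwise, apply~\eqref{eq:D} to $\gen{Z,u,x,y}$ with $x,y$ independent modulo $C$. This gives an abelian $B'$ with $|B':Z|=4$ and $B'\cap C=Z$. No element of $B\setminus Z$ commutes with an element of $B'\setminus Z$. So the $15$ subgroups of index $2$ in $BB'$ containing $Z$ are non-abelian. Only six of them contain $B$ or $B'$, and hence~\eqref{eq:D} gives a third abelian subgroup $B''$, which meets $B$ and $B'$ in $Z$. Modulo $Z$, we have $B''=\{xx'\mid x\in B\}$ for an isomorphism $x\mapsto x'$ from $B/Z$ to $B'/Z$. The bilinear map $\beta(x,y):=[x,y']$ is symmetric, since $B''$ is abelian. A coset of $B$ and a coset of $B'$ in $BB'a$ always meet, so some $a_0\in BB'a$ inverts both $B$ and $B'$. Some $a_0vw'$ with $v,w\in B$ inverts $B''$. As
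$$(xx')^{a_0vw'}=(xx')^{-1}\beta(x,x)\beta(x,w)\beta(v,x),$$
we get $\beta(x,xvw)=1$ for all $x\in B$. This is false for $x\notin Z\cup Zvw$.
\end{proof}

The next three lemmas are our tools for building connection sets. If $N\unlhd R$, $N<M$ and $W$ is a union of odd cosets of $N$, we put $\delta(W):=\min\{|W\sd Wx|\mid x\in M\setminus N\}$.

\begin{lemma}\label{l:weights}
\begin{enumerate}
\item[(a)] Let $N$ and $W$ be as above and let $S=W\sd X$, with $X\subseteq R\setminus M$. Suppose that, for each $x\in M\setminus N$, the set $D:=W\sd Wx$ satisfies $|D|>2|X|+|X\cap D|+|Xx\cap D|$. This holds if $\delta(W)>4|X|$. Then $N$ is invariant.
\item[(b)] Let $H$ be an odd subgroup, $K:=H^+$, $X\subseteq H\setminus K$ and $U\subseteq R\setminus(M\cup H)$. Suppose that each right coset of $K$ contains at most $u$ elements of $U$ and that $|K|>2|X|+|U|+u$. If $S=(H\setminus(K\cup X))\cup U$, then $K$ and $H$ are invariant.
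\end{enumerate}
\end{lemma}
\begin{proof}
In (a), $N=\{x\in R\mid |S\sd Sx|\le2|X|\}$. In (b), $|S\cap Sx|$ is at least $|K|-2|X|$ for $x\in K$, and at most $|U|+u$ for $x\notin K$. Moreover, $H\setminus K$ is the only coset of $K$ of weight greater than $u$.
\end{proof}

\begin{lemma}\label{l:aper}
Let $H$ be an odd subgroup which is not dicyclic, with $|H|>2$. Every inverse-closed $U\subseteq H\setminus H^+$ can be made aperiodic by adding or deleting at most two sets $g^\pm\subseteq H\setminus H^+$. In particular, there is an aperiodic such $U$ with $|U|\le4$.
\end{lemma}
\begin{proof}
Let $\Pi(U):=\{z\in H^+\mid Uz=U\}=\{z\in H^+\mid zU=U\}$ and suppose $\Pi(U)\neq1$. Let $z\in\Pi(U\sd g^\pm)$. If $z\notin\Pi(U)$, then $Uz\setminus U$ and $U\setminus Uz$ are non-empty unions of right cosets of $\Pi(U)$, and one of them lies in $g^\pm$; so $\Pi(U)=\{1,g^2\}$. If $z\in\Pi(U)$, then $g^\pm z=g^\pm$ and $z\in\{1,g^2\}$. Thus, if $|\Pi(U)|>2$, any $g$ reduces $|\Pi|$ to at most $2$. If $\Pi(U)=\{1,z\}$, any $g$ with $g^2\ne z$ makes $\Pi$ trivial.
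\end{proof}

For $s\in\{5,7\}$ and $y$ of order at least $s+4$, let $L_s(y):=\{1,y,\ldots,y^{s-2},y^s\}$. A \emph{marker} for the elements $a,b$ is a set of one of the following forms:
\begin{itemize}
\item $L_s(y)a$, where $b\in\gen ya$;
\item $L_s(y)a\cup\{b\}$, where $b\notin\gen ya$;
\item $(B\setminus\{1\})a\cup\{b\}$, where $B$ is a subgroup, $5\le|B|\le9$ and $b\notin Ba$.
\end{itemize}
A marker has between $5$ and $9$ elements. By Sylow's theorem, a group of order greater than $12$ has an element of order at least $9$ or a subgroup of order between $5$ and $9$.

\begin{lemma}\label{l:marker}
Let $Y$ be a marker for $a,b$. If $Y$ is invariant, then $a,b\in F$. If $\varphi\in\Aut(R)$ and $Y^\varphi=Y^{-1}$, then $\varphi$ inverts $a$ and $b$. For the first two forms, both conclusions also hold for $ya$.
\end{lemma}
\begin{proof}
For the third form, $B=\{x\mid|Y\cap xY|\ge3\}$. Then $b$ is the element of $Y$ which is alone in its coset of $B$, and $a$ is the element missing from the other coset meeting $Y$.

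For the first two forms, the elements $x\ne1$ with $|Y\cap xY|\ge s-2$ are $y^{\pm1}$ and $y^{\pm2}$. Among these four, only $y^{\pm1}$ is a product of two of them in two ways. So $y^\pm$ is invariant. Hence $A_1$ preserves the cycle $\gen ya$ and its subset $L_s(y)a$. This subset has no symmetry, as its two gaps have lengths $1$ and at least $3$, and its two runs have different lengths. So $A_1$ fixes $\gen ya$ pointwise, and then it fixes $b$.

We have shown that $a$, $y$, and $b$ in the last two forms, are determined by the set $Y$. Now $Y^{-1}$ is a marker of the same form for $a^{-1},b^{-1}$, with $(y^{-1})^a$ or $B^a$ in place of $y$ or $B$. The claims on $\varphi$ follow.
\end{proof}

\section{A route to the proof of Theorems~\ref{thm:GRR} and~\ref{thm:DRR}: maximal subgroups}

In the next two lemmas, $H\ne M$ is a maximal subgroup of $R$, $K:=H^+$, $m:=|K|\ge33$, and $\Cay(H,T)$ is a DRR with $T\subseteq H\setminus K$. A disconnected bipartite Cayley digraph on $H$ has a non-identity automorphism fixing both parts and some vertex. So $T$ generates $H$, and the complement of $T$ in $H\setminus K$ also gives a DRR. We assume $|T|\ge m/2$.

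Suppose that $S\cap H$ is $T$ or its complement, and that $H$ is invariant. Then $H\le F$. If moreover $A_1$ fixes a coset $Kg\nsubseteq H$, then it acts on $Kg$ by right multiplications. As $H$ is maximal, we obtain:
\begin{equation}\label{eq:principle}
\text{if $H$ and $Kg\nsubseteq H$ are invariant and $S\cap Kg$ is aperiodic, then }A=R.
\end{equation}

A \emph{half} is an odd subgroup $H_0$ of index $2$ in $H$ such that $e:=|T\setminus H_0|<m/10$. There is at most one half, since two would give $|T|<m/4+m/5$. When it exists, we write $K_0:=H_0^+$. Then $e\geq1$, and $T$ misses at most $e$ odd elements of $H_0$.

\begin{lemma}\label{l:pieces}
Let $S=T\cup U$, with $U\subseteq R\setminus(M\cup H)$ and $|U|\le6$. Suppose that each right coset of $K$ contains at most $u<m/10$ elements of $U$, and that any two together contain at most $5$. If $H$ is not invariant, then there is a half, and there is an odd $g\notin H$ with $|U\cap K_0gk|=e$ for all $k\in K_0$. If also $T=T^{-1}$ and $K$ is non-abelian, then $e\ge2$.
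\end{lemma}
\begin{proof}
For some $\sigma\in A$, the preimages under $\sigma$ of the right cosets of $H$ cut $H$ into $j\ge2$ pieces. A vertex of $H$ has at most $u$ neighbours in any other piece, at most $5$ in any two other pieces, and at most $6$ in all other pieces. If $j=3$, then $m/2-5\le m/3$, and if $j\ge4$, then $m/2-6\le m/4$. So $j=2$, and each piece has between $|T|-u$ and $m-|T|+u$ vertices of each parity. Two vertices of equal parity have at least $3|T|-m-3u>2u$ common neighbours in $H$ if they are in the same piece, and at most $2u$ otherwise. Also, most of the neighbours of a vertex in $H$ lie in its own piece. So the pieces are determined by $\Cay(H,T)$. Hence they are the cosets of an odd subgroup $H_0$ of index $2$, which is a half.

The same argument for $\sigma^{-1}$ shows that $\sigma$ maps the pieces to right cosets of $H_0$. After a translation, these are $H_0$ and $H_0g$, with $g\notin H$ odd. Each $k^{-1}\in K_0$ has exactly $e$ neighbours in $H_0g$, which is the first claim.

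Suppose that $T=T^{-1}$, that $K$ is non-abelian and that $e=1$. Then $T\sd(H_0\setminus K_0)$ consists of at most two involutions. They generate a subgroup $D$ with $D^+$ cyclic, so $D\ne H$. Any permutation of $H$ which fixes the cosets of $K_0$ and commutes with left multiplication by $D$ is an automorphism of $\Cay(H,T)$. If $1\ne y\in D\cap K_0$, multiply the elements of $D$ on the right by $y$ and fix the rest. Otherwise $|D|\le4$, and we may swap $D$ with $Dy$, where $1\ne y\in K_0$, and fix the rest. Either way $\Cay(H,T)$ is not a DRR.
\end{proof}

In Lemma~\ref{l:pieces}, if only one right coset of $K_0$ in $KgK$ contains exactly $e$ elements of $U$, then $g$ normalises $K_0$, and so $K_0\unlhd R$.

\begin{lemma}\label{l:extend}
Let $R\notin\E$, $|R|\ge512$ and $T=T^{-1}$. If $|R:H|=2$ or $K$ is non-abelian, then $R$ admits a bipartite GRR.
\end{lemma}
\begin{proof}
If $K\unlhd R$ and $|R:H|>2$, then the maximality of $H$ forces $|R:K|=2p$ for an odd prime $p$. So there are four cases.

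\smallskip\noindent\textsc{Case 1: }$|R:H|=2$. Here $m\ge128$. The odd elements outside $H$ form a coset $Kg$, and $K\gen g$ is not dicyclic. If there is no half with $e\le4$, take an aperiodic inverse-closed $U\subseteq Kg$ with $|U|\le4$, and apply Lemma~\ref{l:pieces} and~\eqref{eq:principle}.

Otherwise, build $U\subseteq Kg$ by adding sets $v^\pm$, always with $v$ in the less occupied of the two cosets of $K_0$, until both contain at least $9$ elements. Then $|U|\le20$. By Lemma~\ref{l:aper} we can make $U$ aperiodic, with $|U|\le24$ and with at least $5$ elements in each coset. Let $S:=T\cup U$. As $|K_0|\ge64>8+28+19$, Lemma~\ref{l:weights}(b) shows that $K_0$ and $H_0$ are invariant. Only one coset of $K_0$ has weight $e$, so $H$ is invariant and~\eqref{eq:principle} applies.

\smallskip\noindent\textsc{Case 2: }$R/K$ is dihedral of order $2p$. Let $T'$ be the complement of $T$, let $g\notin H$ be odd, and let $U\subseteq Kg$ be aperiodic and inverse-closed with $|U|\le4$. Put $S:=T'\cup(Kg\setminus U)$. For $x\in K$ we have $|S\sd Sx|\le m+8$. An element $x\in M\setminus K$ permutes the $p$ odd cosets cyclically, and their weights include $0$ and $m-|U|$. So $|S\sd Sx|\ge2(m-4)>m+8$, and $K$ is invariant. The two non-zero weights differ, and~\eqref{eq:principle} applies.

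\smallskip\noindent\textsc{Case 3: }$R/K$ is cyclic of order $2p$. Let $Kg$ generate $R/K$ and try $S:=T\cup g^\pm$. By Lemma~\ref{l:pieces}, $H$ is invariant. An element of $A_1$ fixing $g$ fixes $S$ pointwise. Since $K\unlhd R$, the group $A$ acts on the $p$-cycle of cosets of $H$, and~\eqref{eq:principle}, applied to the subgroup of $A$ inducing rotations, gives $|A:R|\le2$. If $A\ne R$, then an automorphism of $R$ centralises $H\unlhd R$ and inverts $g$. Thus $g^2$ is central and $g^{2p}=1$.

We may assume that this happens for every choice of $g$. Applying it to $g^2h$, we see that $h^2$ is central and $h^{2p}=1$ for all odd $h\in H$. So $H$ is generalised dihedral modulo a central $p$-subgroup. Hence $K$ is nilpotent with a non-abelian Sylow $p$-subgroup. As $p$ is odd, some $p$-element $k$ generates a non-normal subgroup of $K$. If there is a half, multiply $k$ by a $2$-element so that $k\notin K_0$; still $\gen k$ is not normal. Choose $g$ in its coset with $k^g\notin\gen k$, and put $S:=T\cup\{g,kg\}^\pm$.

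If $H$ is not invariant, then $e=2$ and $g^{-1},g^{-1}k^{-1}$ lie in one coset of $K_0$. So $k^g\in K_0\unlhd R$, which is false. As $\{g,kg\}$ is aperiodic, we again get $|A:R|\le2$. A non-identity $\sigma\in A_1$ gives $\{g^\sigma,kg^\sigma\}=\{g^{-1},g^{-1}k^{-1}\}$, whence $k^g=k^{\pm1}$. So $A=R$.

\smallskip\noindent\textsc{Case 4: }$K$ is not normal. For each odd $g\notin H$, the inverses of the elements of $Kg$ lie in at least two right cosets of $K$.

Suppose that some odd $g\notin H$ has $g^2\in K$. Choose $v\in Kg$ with $v^{-1}\notin Kg$, and let $U:=\{g,v\}^\pm$ and $S:=T\cup U$. If $H$ is invariant, then $v^{-1}\in F$, because it is the only element of $U$ alone in its coset of $K$; so $A=R$. Otherwise $K_0\unlhd R$ and $g^2\in K\cap K^g=K_0$. Thus $K_0g$ is inverse-closed, $v\notin K_0g$ and $e=2$. In this case, replace $g^\pm$ by an inverse-closed subset of $K_0g$ of size $3$ or $4$. As $|K_0|\ge17>4+8+4$, Lemma~\ref{l:weights}(b) applies to $H_0$. Only one coset of $K_0$ has weight $2$. So $H$ is invariant, and we conclude as before.

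Suppose now that there is no such $g$, and fix an odd $g\notin H$. Then $KgK\ne Kg^{-1}K$, since $g^{-1}=kgk'$ would give $(k'g)^2\in K$. Let $Y$ consist of two elements of $Kg$ whose inverses lie in different right cosets of $K$. If they differ by an involution, add a third element of $Kg$. Then $Y$ is aperiodic. Let $S:=T\cup Y^\pm$. If $H$ is invariant, then so is $Kg$, the heaviest coset outside $H$, and~\eqref{eq:principle} applies. Otherwise $K_0\unlhd R$. The non-normal subgroup $H/K_0$ is generated by two odd involutions, so $R/K_0$ has an odd involution outside $H/K_0$. This contradicts our assumption.
\end{proof}

\begin{lemma}\label{l:DRR}
If $R\in\E$ and $|R|>64$, then $R$ admits a bipartite DRR.
\end{lemma}
\begin{proof}
We use induction. By Remark~\ref{rem:comp}, assume $|R|\ge512$. Suppose that some maximal subgroup $H\ne M$ has order greater than $64$. Then $T$ exists by induction. Let $g\notin H$ be odd. If there is a half with $e=1$, let $U$ be an aperiodic $3$-subset of $K_0g$; otherwise let $U:=\{g\}$. Lemma~\ref{l:pieces} and~\eqref{eq:principle} show that $\Cay(R,T\cup U)$ is a DRR.

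Otherwise, write $R=Q\rtimes P$ as in Lemma~\ref{l:E}(b). As $M$ is the only subgroup of index $2$, $P=\gen a$ is cyclic. Each prime $p$ dividing $|Q|$ is the index of a maximal subgroup, so $p\ge11$ and $|Q|/p\le32$. Thus $|Q|$ is a product of at most two primes, and $R=\gen{a,y,b}$ with $b$ odd and $y$ even of order at least $11$. (If $Q=1$, take $y=a^2$.) By Lemma~\ref{l:marker}, the marker for $a,b$ built on $L_5(y)$ gives a DRR.
\end{proof}

\section{A route to the proof of Theorem~\ref{thm:GRR}: $2$-groups}

From now on, $R\notin\E$ is a pair with $|R|>64$ and with no bipartite GRR, chosen with $|R|$ minimal. We seek a contradiction. By Remark~\ref{rem:comp}, $|R|\ge512$. Lemmas~\ref{l:E}(a), \ref{l:extend} and~\ref{l:DRR} show that
\begin{gather}
\text{every proper odd subgroup of $R$ not in $\E$ has order at most }64,\label{eq:min}\\
\text{no odd subgroup of index $2$ is dicyclic or generalised dihedral.}\label{eq:index2}
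\end{gather}

Let $P\notin\E$ be an odd $2$-subgroup, generated by odd elements $g_1,\ldots,g_d$. The automorphisms of $P$ preserving each $g_i^\pm$ form an elementary abelian $2$-group $E$. By Theorem~\ref{thm:DFS}, we can choose odd elements $w_1,\ldots,w_t$ such that each $w_j$ is displaced by an element of $E$ displacing none of $w_1,\ldots,w_{j-1}$, and each non-identity element of $E$ displaces some $w_j$. We call $\Omega:=\{w_1,\ldots,w_t\}^\pm$ a \emph{test set}. Here $t$ is at most the number of $g_i$ which are not involutions. As $E$ is abelian, the sets $w_j^\pm$ lie in distinct $E$-orbits. So only the identity of $E$ preserves $\Omega$.

\begin{lemma}\label{l:motion}
A non-identity $\varphi\in E$ displaces at least one eighth of the odd elements of $P$.
\end{lemma}
\begin{proof}
Suppose not. If $\varphi$ inverts $g$, then it inverts $gx$ if and only if $(x^\varphi)^g=x^{-1}$, so Fact~\ref{f:miller} applies to cosets. As $P^+$ is non-abelian, $\varphi$ inverts at most three quarters of the odd elements. So it fixes more than one eighth of them. These form a coset of $C:=\cent{P^+}\varphi$, and thus $|P^+:C|\in\{2,4\}$. In each of the other odd cosets $gC$, more than half of the elements are inverted, and in one of them more than three quarters. So $C$ is abelian, and all these cosets are inverted elementwise. This contradicts Theorem~\ref{thm:DFS}.
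\end{proof}

\begin{lemma}
$R$ is not a $2$-group.
\end{lemma}
\begin{proof}
Suppose that it is, and put $\Phi:=\Phi(R)$. It suffices to find an inverse-closed $S\subseteq R\setminus M$ for which $\Phi$ is invariant, and which no non-identity automorphism of $R$ preserves. Indeed, $R$ is then a self-normalising Sylow $2$-subgroup of $A$. Let $A^0$ be the kernel of $A$ on $R/\Phi$. A transitive group of $2$-power degree has no non-trivial normal subgroup of odd order. As $A/A^0$ has an abelian self-normalising Sylow $2$-subgroup, Burnside's transfer theorem shows that it is a $2$-group. By Fact~\ref{f:tate}, $A^0$ is a $2$-group too. So $A=R$.

By~\eqref{eq:min} and Lemma~\ref{l:local}, $|R:\Phi|=2^d$ with $2\le d\le4$. Let $g_1,\ldots,g_d$ be odd generators. Let $G$ be the group of automorphisms of $R$ fixing $M$ and each $\Phi g_i$, except that for $d=3$ we do not require $\Phi g_3$ to be fixed. This is a $2$-group containing $E$ and the inner automorphisms. Choose $G$-invariant subgroups $N_4<N_8\le\Phi$ of orders $4$ and $8$. The \emph{cell} of an odd element $g$ is $N_8g$ if $g^2\in N_8$, and $N_4g^\pm$ otherwise. The cells form a $G$-invariant partition of $R\setminus M$ into inverse-closed sets of size $8$. Let $C_i$ be the cell of $g_i$.

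There is a test set $\Omega$ avoiding all $C_i$, with at most two of the $w_j$ in any cell. Indeed, a non-identity $\varphi\in E$ displacing none of $w_1,\ldots,w_{j-1}$ displaces at least $32$ odd elements, by Lemma~\ref{l:motion}. At most five cells are forbidden for $w_j$, and $\varphi$ displaces at most $6$ elements in each of them. Put
$$X:=\Omega\cup\bigcup_{i=1}^d(C_i\setminus g_i^\pm),\qquad\text{so that}\qquad|X|\le8d.$$
We now choose $W$, enlarge $X$ if necessary, and put $S:=W\sd X$. In each case $S$ generates $R$, and $X$ occupies less than half of each coset of $\Phi$. So an automorphism $\varphi$ of $R$ preserving $S$ preserves $M$, $W$ and $X$. We arrange that $\varphi\in G$.

If $d=2$, take $W:=\Phi g_1$. If $d=3$, take $W:=\Phi g_1$ and add to $X$ a whole cell of $\Phi g_2$ disjoint from $X$. Then $\Phi g_2$ is the only coset with more than $12$ elements of $X$. In both cases $\varphi\in G$.

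If $d=4$, write $R/\Phi$ additively, and put $b_i:=\Phi g_i$ and $c_i:=\sum_{j\ne i}b_j$. Call a coset \emph{heavy} if it contains at least $5$ elements of $X$. Each $b_i$ is heavy. If some $c_i$ is heavy, then at most one other $c_j$ meets $X$. In this case, adding one set $v^\pm$ to $X$ if necessary and renumbering, we arrange that $c_3$ is heavy, $c_2$ meets $X$, and $c_1,c_4$ do not. Let $W:=b_1\cup b_2\cup c_1\cup c_3$. These four cosets form a basis of $R/\Phi$, with sum $s=b_2+b_3$. So $\varphi$ permutes the ordered pairs $(w,w+s)$, namely
$$(b_1,c_4),\quad(b_2,b_3),\quad(c_1,b_4),\quad(c_3,c_2).$$
They are distinguished by the numbers of elements of $X$ in their entries. Hence $\varphi\in G$.

In all cases, the $C_i$ are the only cells containing $6$ or $7$ elements of $X$. So $\varphi$ fixes each $C_i$, lies in $E$ and preserves $\Omega$. Thus $\varphi=1$.

Finally, $|X|\le34$. Let $x\in M\setminus\Phi$ and $D:=W\sd Wx$, so that $Dx=D$. If $D=R\setminus M$, then $|D|\geq256>4|X|$. Otherwise $|D|=|R|/4\ge128$ and $D$ misses some $\Phi g_i$, so that $2|X|+2|X\cap D|\le68+56<|D|$. By Lemma~\ref{l:weights}(a), $\Phi$ is invariant.
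\end{proof}

\section{A route to the proof of Theorem~\ref{thm:GRR}: several subgroups of index $2$}\label{sec:several}

In this section we suppose that $R$ has an odd subgroup $H$ of index $2$. Let $H'$ be the other odd subgroup of index $2$ containing $H^+$. By~\eqref{eq:min}, both are in $\E$. So $R=Q\rtimes P$, with $Q\ne1$ abelian of odd order and $P$ a $2$-group. If $H^+$ does not centralise $Q$, then $H$ and $H'$ satisfy (II), so both contain an odd element inverting $Q$, and $H^+$ induces a group of order $2$ on $Q$. In any case $R$ induces an elementary abelian $2$-group on $Q$. Thus $R$ is supersoluble, and $Q$ is a direct product of cyclic groups of prime power order, each centralised or inverted by every element of $R$.

\begin{lemma}\label{l:small}
If $R_0\notin\E$ is a proper odd subgroup, then $|R:R_0|$ is a prime $p\ge11$.
\end{lemma}
\begin{proof}
A maximal subgroup $R_1\ge R_0$ has prime index $p$, and $p\ge11$ by~\eqref{eq:min}. Let $Q_p$ be the Sylow $p$-subgroup of $Q$. As $|R_0|\ge12$, we have $R_0Q_p=R$ by~\eqref{eq:min}. So $|R_1:R_0|$ is a power of $p$ less than $6$.
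\end{proof}

\begin{lemma}\label{l:mixed}
$M$ centralises $Q$.
\end{lemma}
\begin{proof}
Otherwise $K:=\cent Mx\ne M$ for one of the cyclic factors $\gen x$, of order a power of $q$ say. Then $K$ contains a subgroup $N\unlhd R$ with $|K:N|=q$ and $K=N\gen x$. The group $R/N$ is dihedral of order $4q$, with rotations generated by an odd coset $Ng$. By~\eqref{eq:index2}, there are odd elements $b,b'$ inverting $x$ with $b^2\ne b'^2$. The odd reflections of $R/N$ are $s_i:=Ng^{2i}b$, for $i\in\mathbb Z_q$. Multiplying $b'$ by $x$ does not change its square, so we may assume $b'\in s_\nu$, where $\nu$ is a non-square modulo $q$. Call a triple $(g,b,b')$ from these three cosets \emph{admissible} if $b^2\ne b'^2$.

An admissible triple generates a subgroup $R_0\notin\E$. Indeed, $R_0^+$ is not nilpotent, and (II) could hold only with $Z=K\cap R_0$ and $a\in Zb$, which gives $b^2=b'^2$. Suppose $R_0\ne R$. As $R_0\cap N\ne1$ and $|R_0|\le64$, the prime $p=|R:R_0|$ does not divide $|R_0|$. So $N$ contains a normal Sylow $p$-subgroup $\gen z$ of $R$, which has at most $p$ complements. Then one of the $p^2$ admissible triples $(z^ig,b,z^jb')$ generates $R$. So we may assume $R=\gen{g,b,b'}$.

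If $|N|\le2$, then $b$ inverts $K$ and $b^2=b'^2$. If $|N|=3$, then $\gen xP\notin\E$ has index $3$. Hence $|N|\ge4$. We construct $S$ so that $A_1$ fixes $s_0$ and $s_\nu$ and preserves $Ng^\pm$.

\smallskip\noindent\textsc{Case 1: }$q\ge5$. Choose $c\in b'b^{-1}\gen g\cap Ng^3$, and put
$$W:=Ng^\pm\cup\bigcup_{i\in\Sigma_q}s_i,\qquad S:=W\sd\{g,c,b,b'\}^\pm.$$
Let $y\in M\setminus N$. If $y\in K$, then $W\sd Wy$ contains at least $(q-1)/2$ cosets, by Fact~\ref{f:QR}. If $y\notin K$, then $W\cap Wy$ contains at most four cosets, and at most two when $q=5$. So $W\sd Wy$ contains at least $q-5$ cosets, and at least four when $q=5$. Hence $\delta(W)\ge2q|N|/7>32$, and $N$ is invariant. The cosets of weight $|N|-1$ are $Ng^{\pm1}$. So $A_1$ acts on the indices of the $s_i$ by maps $i\mapsto\pm i+t$. These preserve $\Sigma_q$ and $\{0,\nu\}$, so they are trivial by Fact~\ref{f:QR}.

\smallskip\noindent\textsc{Case 2: }$q=3$. Here $|N|\ge43$ and $\nu=2$. Put $c:=b'b^{-1}g^3\in Ng$. If $N$ has an element of order at least $9$, there is a marker $Y\subseteq Ng$ for $g,c$. Otherwise every admissible triple generates $R$, and $N$ has a subgroup $B$ with $5\le|B|\le9$. By Fact~\ref{f:miller}, at least $|N|/4>9$ choices of $b'$ are admissible. So we can arrange $c\notin Bg$, and again $Y$ exists. Put $S:=(s_0\setminus b^\pm)\cup b'^\pm\cup Y^\pm$. As $|N|>4+20+9$, Lemma~\ref{l:weights}(b) shows that $N$ is invariant. The weights distinguish $s_0$, $s_\nu$ and $Ng^\pm$.

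\smallskip
In both cases $A_1$ fixes $Ng^2$, and hence the cycle $\gen{Ng}$ pointwise. So it fixes every coset of $N$. Then $g,c\in F$, so $b'b^{-1}\in F$, and $b^\pm$ and $b'^\pm$ are invariant. If $b^\sigma=b^{-1}\ne b$ for some $\sigma\in A_1$, then $b'^\sigma=b'b^{-2}$ must be $b'^{-1}$, contrary to $b^2\ne b'^2$. So $F=R$, a contradiction.
\end{proof}

\begin{lemma}\label{l:central}
Every odd element inverts $Q$.
\end{lemma}
\begin{proof}
Otherwise, by Lemma~\ref{l:mixed}, $R$ has a central element $x$ of odd prime order. As $M=Q\times P^+$, the group $P^+$ is non-abelian. If $P_0\le P$ is odd and $P_0^+$ is non-abelian, then $\gen xP_0\notin\E$ by Lemma~\ref{l:E}(c), and so $P_0=P$ by Lemma~\ref{l:small}. Thus $|P:\Phi(P)|=2^d$ with $d\in\{2,3\}$, and $\Phi(P)\le\Zent{P^+}$ if $d=3$. If $\gen xP\ne R$, then $|\gen xP|=48$ and $Q=\gen x\times\gen z$ with $z$ of prime order at least $11$. Odd elements invert $z$, since otherwise $\gen zP\notin\E$ has index $3$. So $R=\gen x\times L$, where $L$ is $P$ or $\gen z\rtimes P$. The odd elements of $L$ are $2$-elements, and $d$ of them, say $h_1,\ldots,h_d$, generate $L$. Put $N:=Q\Phi(P)$, so that $|N|\ge64$.

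For odd $h\in L$, let $h^*:=h$ if $h^2=1$, and $h^*:=xh$ otherwise. Let $B(h):=x^\pm(h^*)^\pm$. This set meets each of $\gen xh$ and $\gen xh^{-1}$ in two elements, and
\begin{equation}\label{eq:B}
xB(h)\cap x^{-1}B(h)=(h^*)^\pm.
\end{equation}
Let $\varphi$ be the automorphism of $R$ inverting $x,h_1,\ldots,h_d$. If there is none, ignore the conditions on $\varphi$ below. Note that $\varphi$ displaces $h^*$ whenever it does not invert $h$.

Let $d=2$. As $L^+$ is non-abelian, $\varphi$ fails to invert some odd $h\in L$, and we may assume $h\in Nh_2\setminus h_2^\pm$. Put $X:=(xh_1)^\pm\cup B(h_2)\cup(h^*)^\pm$.

Let $d=3$. Then $N\le\Zent M$, so $h_1h_2^{-1}$ and $h_3h_2^{-1}$ do not commute. This says that $\varphi$ does not invert $h:=h_1h_2^{-1}h_3$. Put $X:=(xh_1)^\pm\cup(xh_2)^\pm\cup X_3\cup X_4$. Here $X_3:=\{h_3\}$ if $h_3^2=1$, and $X_3:=B(h_3)$ otherwise. The set $X_4\subseteq Nh$ is inverse-closed of size $5$ or $6$, and contains $h^*$ but not $(h^*)^\varphi$.

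Let $S:=Nh_1\sd X$. As $2|N|>4|X|$, the subgroup $N$ is invariant. Its odd cosets have distinct weights, so their intersections with $X$ are invariant. In particular, $x^\pm$ is invariant. Let $\sigma\in A$ and write $(xv)^\sigma=x^{\varepsilon(v)}v^\sigma$, where $\varepsilon(v)=\pm1$ is constant on cosets of $\gen x$. The set $Y:=Sv\cap\gen xh_iv$ is a non-empty proper subset of its coset, and $xY=Sxv\cap\gen xh_iv$. Applying $\sigma$, we get $x^{\varepsilon(h_iv)}Y^\sigma=x^{\varepsilon(v)}Y^\sigma$. So $\varepsilon$ is constant, and $\varepsilon=1$ defines a subgroup $A'\geq R$ of index at most $2$ in $A$, with $x\in F(A')$.

The sets $B(h_i)$ used in $X$ are invariant, since $\gen x$ is. By~\eqref{eq:B}, for each $i$, either $(xh_i)^\pm$ is invariant, or $h_i$ is an involution in $F$. As $x\in\gen{xh_i}$, we get $h_i\in F(A')$. So $A'=R$, and a non-identity element of $A_1$ must be $\varphi$. But $\varphi$ does not preserve the invariant set $(h^*)^\pm$ or $X_4$. So $A=R$, a contradiction.
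\end{proof}

\begin{lemma}
$M$ is the only subgroup of index $2$ in $R$.
\end{lemma}
\begin{proof}
Suppose not. By Lemmas~\ref{l:central} and~\ref{l:E}(d), $P\notin\E$. By Lemmas~\ref{l:small} and~\ref{l:local}, $Q=\gen x$ has prime order $p\ge11$, and $P$ is generated by odd elements $g_1,\ldots,g_4$, not necessarily distinct. The subgroup $N:=P^+$ is normal in $R$. Let $\Omega$ be a test set, and let $Y\subseteq P\setminus N$ be aperiodic and inverse-closed with $|Y|\le4$. Put $X_0=X_1:=Y$ and $X_{i+1}:=g_i^\pm$ for $1\le i\le4$. Put $X_7:=\Omega$, or $X_7:=g_1^\pm$ if $\Omega$ is empty. These are non-empty proper subsets of $P\setminus N$. Let
$$W:=\bigcup_{i\in\Sigma_p}x^i(P\setminus N),\qquad X:=\bigcup_ix^iX_i,\qquad S:=W\sd X.$$
These sets are inverse-closed. As $\delta(W)\ge(p-1)|N|/2>96\ge4|X|$, the subgroup $N$ is invariant. The cosets of weight other than $0$ and $|N|$ form the marker $L_7(Nx)Ng_1$ in $R/N$. So $A_1$ fixes every coset of $N$, and each $x^iX_i$ is invariant. Only $x$ has $|Y|$ factorisations in the product $(xY)Y$. Hence $x\in F$, and the $X_i$ and $P$ are invariant.

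Let $B\ge P$ be the group induced on $P$ by its setwise stabiliser in $A$. An element of odd order in $B_1$ which fixes $v$ also fixes each $g_iv$, and so it is trivial. Thus $B$ is a $2$-group. If $B\neq P$, then a non-identity element of $B_1$ normalises $P$. It lies in $E$ and preserves $\Omega$, which is impossible. So $P\le F$ and $F=R$, a contradiction.
\end{proof}

\section{A route to the proof of Theorem~\ref{thm:GRR}: one subgroup of index $2$}

Now every $2$-group quotient of $R$ is cyclic. Let $N\unlhd R$ with $N\le M$. If $LN=R$ and $L\in\E$, then Lemma~\ref{l:E}(b) shows that $M/N$ is abelian. By~\eqref{eq:min},
\begin{equation}\label{eq:cover}
\text{if $M/N$ is non-abelian and $LN=R$, then $L=R$ or }|L|\le64.
\end{equation}

\begin{lemma}\label{l:soluble}
$R$ is soluble.
\end{lemma}
\begin{proof}
Every non-abelian simple group $T$ has a Sylow normaliser $B<T$ with no abelian subgroup of index at most $2$. We can take $|B|>32$, except for $(T,B)=(\mathrm{Alt}(5),\mathrm{Alt}(4))$ and $(\mathrm{PSL}_2(7),C_7\rtimes C_3)$. Indeed:
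\begin{itemize}
\item For $\mathrm{Alt}(6)$ and $\mathrm{Alt}(7)$, take $B=C_3^2\rtimes C_4$. For larger alternating groups use the prime $2$, since $\mathrm{Alt}(8)\cong\mathrm{PSL}_4(2)$ contains an extraspecial group of order $32$.
\item For the sporadic groups and the Tits group, use the largest prime $r$ dividing $|T|$. Then $B$ is a Frobenius group $C_r\rtimes C_s$ with $r\geq7$ and $s\ge5$, see~\cite{Atlas}.
\item For the remaining groups of Lie type, take a Borel subgroup, viewing $G_2(2)'$ as $\mathrm{PSU}_3(3)$. For $\mathrm{PSL}_2(q)$ with $q\geq8$, it is a Frobenius group with complement of order at least $4$. For the other groups in odd characteristic, its unipotent radical is non-abelian. For the other groups in characteristic $2$, the radical has order at least $64$ and contains its centraliser. So we are done unless $B$ is a $2$-group, and in that case $T$ involves $\mathrm{PSL}_4(2)$.
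\end{itemize}
Suppose that $T^k$ is a chief factor of $R$ inside $M$. Let $L$ be the normaliser in $R$ of the corresponding Sylow subgroup of $T^k$. By the Frattini argument, $L$ is odd and has index $|T:B|^k$. As $L^+$ involves $B^k$, we have $L\notin\E$ and $|L|\ge2|B|^k$. By~\eqref{eq:min}, $k=1$ and $T$ is one of the two exceptions. But then $|L|\ge512/8$, and $|L|$ is not a power of $2$. This contradicts~\eqref{eq:min}.
\end{proof}

\begin{lemma}\label{l:cyclic}
Suppose that $R/N$ is cyclic of order $2k\ge6$. Then $R$ is not $2$-generated. If $2k\ge16$ and $|N|>16$, then $R$ is not $3$-generated.
\end{lemma}
\begin{proof}
Let $Na$ generate $R/N$.

\smallskip\noindent\textsc{Claim: }Let $\varphi\in\Aut(R)$ preserve $N$ and invert $a$. Let $j$ be odd, with $0<j<k$ or $j=k\in\{3,5\}$. Then $\varphi$ displaces an element of $Na^j$.

\smallskip\noindent Suppose not. If $j<k$, then $\varphi$ inverts each element of $Na^j$, so $y^\varphi=(y^{-1})^{a^j}$ for $y\in N$. Thus $N$ is abelian, and the actions of $\varphi$ and $a$ on $N$ commute. As $a^\varphi=a^{-1}$, the element $a^2$ centralises $N$. So $M$ is abelian, which is false.

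If $j=k$, then $H:=N\gen{a^k}\in\E$ by~\eqref{eq:min}. The automorphisms of $H$ displacing no odd element form a $2$-group normalised by $a$. It contains the restriction of $\varphi$ and hence, taking a commutator, conjugation by $a^2$. So the $2'$-part $z$ of $a$ is central in $R=H\gen z$, and $H$ has only one subgroup of index $2$. By Lemma~\ref{l:E}(b), $N$ is abelian, and so is $M=N\gen z$. This proves the claim.

\smallskip
Suppose that $R$ is $2$-generated, and take $k$ maximal. We use Fact~\ref{f:lift} to choose generators.

If $2k\le8$, let $R=\gen{a,b}$ with $b\in Na$. By maximality, $N$ is generated by the $\gen a$-conjugates of $ba^{-1}$. As $|N|\ge64$, after conjugating $b$ by a power of $a$ there is a marker $Y\subseteq Na$ for $a,b$. Put $X:=Y^\pm\cup c^\pm$ with $c\in Na^3$, and $W:=Na^\pm$.

If $2k\ge10$, let $R=\gen{a,b}$ with $b\in Na^3$, and put $X:=\{a,b,c\}^\pm$ with $c\in Na^5$. If $|N|>12$, put $W:=Na^\pm$. Otherwise $2k\ge44$, and we put $W:=N\{a,a^7,a^{11}\}^\pm$. No non-zero residue modulo $2k$ is a difference of elements of $\{\pm1,\pm7,\pm11\}$ in more than two ways, so $\delta(W)\ge8|N|$. Also $|N|\ge4$, since $M$ is non-abelian.

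For the second statement, let $R=\gen{a,b,b'}$ with $b\in Na^3$ and $b'\in Na^7$. Put $X:=\{a,b,b',c\}^\pm$ with $c\in Na^5$, and $W:=Na^\pm$.

In each case, at most one automorphism $\varphi$ inverts the chosen generators. If it exists, we choose $c$ displaced by $\varphi$. Let $S:=W\sd X$. As $\delta(W)>4|X|$, the subgroup $N$ is invariant, and the weights show that $Na^\pm$ is invariant. So $A$ acts on a $2k$-cycle. Let $A'$ be the subgroup inducing rotations. Then $A'_1$ fixes every coset of $N$, and hence the chosen generators. So $A'=R$. A non-identity element of $A_1$ is then an automorphism of $R$ which inverts the generators (use Lemma~\ref{l:marker} if $2k\le8$) and preserves $c^\pm$. Hence $A=R$, a contradiction.
\end{proof}

\begin{lemma}\label{l:frob}
No quotient $R/N$ has the form $V\rtimes C_4$, with $V$ a faithful irreducible module.
\end{lemma}
\begin{proof}
Suppose otherwise. Then $V$ is $C_q$ or $C_q^2$ for an odd prime $q$, and the involution of $C_4$ inverts $V$. Let $R_0$ be a $2$-generated subgroup with $R_0N=R$.

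Suppose $R_0\ne R$. By~\eqref{eq:cover}, $|V|\le13$ and $|N|\ge10$. We show that $R$ is $3$-generated. If not, then $|\gen{R_0,y}\cap N|\le3$ for every $y\in N$, again by~\eqref{eq:cover}. So $N$ is a $\{2,3\}$-group, and each non-trivial subgroup of $N$ contains $R_0\cap N$ and is normalised by $R_0$. If $N_1<N$ has order $4$ or $9$, then $R_0N_1$ contradicts~\eqref{eq:cover}.

\smallskip\noindent\textsc{Case 1: }$|N|\ge6$. Let $a$ be odd, $t:=a^2$, $H:=N\gen a$ and $K:=N\gen t$. Let $g\notin H$ be odd. No odd element outside $H$ normalises $K$ or has its square in $K$. So $Kg$, $Kgt$, $Kg^{-1}$ and $Kg^{-1}t$ are distinct. Choose distinct $v,v'\in Ng$, and $b\in Ntg$, $c\in Ntgt$. Then $\gen{b,c}N=R$. If $R_0=R$, we arrange $R=\gen{b,c}$ and put $X:=\emptyset$. Otherwise we arrange $R=\gen{a,b,c}$ and put $X:=a^\pm$. Let
$$S:=(H\setminus(K\cup X))\cup\{v,v',b,c\}^\pm.$$
As $|K|=2|N|>2|X|+8+3$, both $K$ and $H$ are invariant. The four cosets above have weights $3,1,2,2$. So $c\in F$. As $S\cap Kc^{-1}=\{b^{-1},c^{-1}\}$, also $b\in F$. Now $N=K\cap K^c$ and all its cosets are invariant, so $X\subseteq F$. Thus $F=R$.

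\smallskip\noindent\textsc{Case 2: }$2\le|N|\le5$. Then $R=R_0$, $|V|>25$ and $q\ge7$. A Sylow $q$-subgroup $V_1$ is normalised by an odd $2$-element $a$, and $R=V_1\gen a$ by~\eqref{eq:cover}. So $R/V_1$ is cyclic of order at least $8$, contrary to Lemma~\ref{l:cyclic}.

\smallskip\noindent\textsc{Case 3: }$N=1$. Then $|V|\ge128$. Let $a$ be odd and $1\ne y\in V$. Put $Y:=L_5(y)a$ if $V$ is cyclic, and $Y:=L_5(y)a\cup\{(y^a)^2a\}$ otherwise. Let $S:=Y^\pm$. The elements of $M\setminus V$ are involutions, so $|S\cap xS|$ is even for every $x\notin V$. For $x\in V$ it equals $|Y\cap xY|+|Y\cap x^aY|$, which is $3$ for $x=y$ and for $x=y^a$. So $V$ is invariant. Let $A'$ be the subgroup inducing rotations on the $4$-cycle $R/V$. By Lemma~\ref{l:marker}, $A'=R$, and a non-identity $\varphi\in A_1$ inverts $a$ and satisfies $v^\varphi=(v^{-1})^a$ for all $v\in V$. As in the claim above, $a^2$ then centralises $V$. So $A=R$.

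\smallskip
Each case gives a contradiction.
\end{proof}

\begin{lemma}\label{l:dihedral}
The following cannot all hold, for an odd prime $p$ and a subgroup $N\unlhd R$:
\begin{itemize}
\item $R/N$ is dihedral of order $2p$, and $|N|>24$;
\item $R$ is generated by conjugate odd $2$-elements $a_1,a_2,a_3$ with $Na_1\ne Na_2=Na_3$, and $Z:=\gen{a_1^2}$ is central;
\item $R$ is generated by elements $g_i\in Na_i$, for $1\le i\le3$, with $g_i^2\notin Z$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $t:=a_1a_2a_1^{-1}$, $X_1:=\{a_1,g_1\}^\pm$ and $X_2:=\{a_2,a_3,g_2,g_3\}^\pm$. We omit all the $g_i$ if $Z=1$, and we omit $g_3$ if $g_3\in Zg_2^\pm$. Note that $Za_2\ne Za_3$, as $M$ is non-abelian. Put $S:=(Nt\setminus t^\pm)\cup X_1\cup X_2$. Since $|N|>4+12+8$ and $|X_1|<|X_2|$, Lemma~\ref{l:weights}(b) shows that $t^\pm$, $X_1$ and $X_2$ are invariant. So is $Z=\gen{t^2}$.

If $Z\ne1$, the elements of $X_1\cup X_2$ which are alone in their coset of $Z$ are the $g_i^{\pm1}$. So, in any case, $a_1^\pm$ and $\{a_2,a_3\}^\pm$ are invariant. Thus $A_1$ fixes $Zt$ and $Za_1$, then $Za_2$, then $Za_3$, and so every coset of $Z$. If $Z=1$, then $A=R$. If $Z\ne1$, then $F$ contains the retained $g_i$, and $FZ=R$. So $F$ is an odd normal subgroup of $2$-power index, and again $F=R$.
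\end{proof}

\begin{lemma}\label{l:2gen}
$R$ is $2$-generated.
\end{lemma}
\begin{proof}
Otherwise $R$ has a quotient as in Fact~\ref{f:crown}.

Suppose that it is $C_q^3$; then $q$ is odd. The normal subgroups of index $q$ have order at least $\max(2q^2,512/q)>64$, so they are in $\E$. As $R$ is a product of two of them, it has a normal $2$-complement, and hence cyclic Sylow $2$-subgroups. So these subgroups have abelian even parts. Any two elements lie in one of them. Thus $M$ is abelian, which is false.

Suppose that the quotient is $(V\times V)\rtimes X$ and that $M$ does not centralise $V$. Let $L$ be the preimage of $(V\times1)\rtimes X$, and let $N$ be the intersection of $M$ with the preimage of $1\times V$. Then $LN=R$, so $|L|\le64$ by~\eqref{eq:cover}. Hence $|V|\ge8$ and $|R/N|\le64$. Now $R/N=V\rtimes X_1$, where $X_1$ is $C_4$, $C_6$, $\mathrm{Sym}(3)$ or $C_8$, and $X_1^+$ acts non-trivially on the irreducible module $V$. If $|X_1|=6$, then $|V|\in\{8,9\}$, and if $|X_1|=8$, then $|V|=8$. There are no such modules. So $X_1=C_4$, contrary to Lemma~\ref{l:frob}.

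Thus $R$ has a generalised dihedral quotient $R/Y$ with $M/Y\cong C_q^2$ and $q$ odd. Let $Y<N<M$, and let $a$ be odd. If $|N|\le32$, then $q\ge11$, $|Y|\le2$ and $N$ is abelian. So always $N\gen a\in\E$. As above, $R$ has a cyclic Sylow $2$-subgroup, which we take to be $\gen a$, and each such $N$ is abelian. Therefore $Y=\Zent M$, $a^2$ is central, and $M$ is nilpotent. Taking commutators with $a$, we find $q$-elements $x,y$ inverted by $a$ with $M=Y\gen{x,y}$. Then $z:=[x,y]\ne1$ is central in $R$, and $R_0:=\gen{a,x,y}\notin\E$ by Lemma~\ref{l:E}(b).

If $R_0\ne R$, then $|R_0|=54$ and $Y$ has odd order. Choose a $p$-element $w\in Y\setminus R_0$, for some prime $p$, with $w^a=w^{\pm1}$ and $w^p\in R_0$. By~\eqref{eq:min}, $R=R_0\gen w$, so $p\ge11$ and $w^p=1$. If $w^a=w$, then $R$ is $3$-generated and has a quotient $C_{2p}$ with kernel of order $27$, contrary to Lemma~\ref{l:cyclic}. So $w^a=w^{-1}$, and we replace $x$ by $xw$.

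Now $R=\gen{a,x,y}$. Take $N:=Y\gen y$, $(a_1,a_2,a_3):=(xa,a,ya)$ and $g_i:=a_iz$. As $|N|\ge\max(q^2,256/q)>24$, this contradicts Lemma~\ref{l:dihedral}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:GRR}$]
The pairs satisfying (I), (II) or (III) have no bipartite GRR, by Theorem~\ref{thm:DFS}. The other pairs in $\E$ are generalised dihedral, and for them the DRR of Lemma~\ref{l:DRR} is a graph. It remains to dispose of our minimal counterexample $R\notin\E$.

By Lemmas~\ref{l:2gen} and~\ref{l:cyclic}, $R/\gamma_2(R)$ is cyclic of order $2$ or $4$. Choose $N\unlhd R$ maximal subject to $N\le M$ and $M/N$ non-abelian, and use bars for $R/N$. Then $V:=\gamma_2(\bar M)$ is the only minimal normal subgroup of $\bar R$ in $\bar M$, and it is elementary abelian by Lemma~\ref{l:soluble}. We have $\bar R/V=C\rtimes C_2$ or $C\rtimes C_4$, where $C$ is abelian of odd order and is inverted by the odd elements. As $R$ is $2$-generated, $C$ is cyclic. So $\bar M/V$ is cyclic. Hence $V\nleq\Zent{\bar M}$, so $\Zent{\bar M}=1$ and $\bar M/V$ acts faithfully on $V$. By Lemma~\ref{l:frob}, $C\ne1$.

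Let $p$ be a prime dividing $|C|$, and let $R/N_1$ be the corresponding dihedral quotient of $\bar R/V$ of order $2p$. An element of order $p$ in $C$ acts on $V$ without non-trivial fixed points, and is conjugate to its inverse. If $|N_1|\le32$, then $p\ge11$ and $(|V|,p)$ is $(23,11)$, $(27,13)$ or $(32,31)$. In these cases $\mathrm{GL}(V)$ has no such element. So $|N_1|>32$, and $N_1\gen a\in\E$ for every odd $a$.

Some odd $2$-element $a$ has a central square. Indeed, if $N_1$ is abelian, choose $a$ normalising a Sylow $p$-subgroup $P_1$. Then $a^2\in N_1$ centralises $P_1\cap N_1$ and $P_1/(P_1\cap N_1)$. So it centralises $P_1$, and hence $R=N_1P_1\gen a$. If $N_1$ is non-abelian, then all odd elements invert $\Zent{N_1}$, so $\Zent{N_1}\le\Zent M$. In this case take $a$ as in (II) or (III) for an odd subgroup with even part $N_1$.

As $\Zent{\bar M}=1$, we have $a^2\in N$, and $\bar R/V$ is dihedral. Choose conjugates $a_1,a_2$ of $a$ whose images generate $\bar R/V$. Since $C$ acts non-trivially, $\bar a_i$ neither centralises nor inverts $V$. So there is a conjugate $a_3$ of $a$ with $\bar a_2\ne\bar a_3\in V\bar a_2$, and there are $g_1$ and $g_2=g_3$ with $\bar g_i\in V\bar a_i$ and $\bar g_i^2\ne1$. Each of $\gen{\bar a_1,\bar a_2,\bar a_3}$ and $\gen{\bar g_1,\bar g_2}$ supplements $V$ and meets it non-trivially, and so equals $\bar R$. If $|\bar R|>64$, then~\eqref{eq:cover} and Lemma~\ref{l:dihedral}, applied with $N_1$, give a contradiction.

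So $|\bar R|\le64$. As $V$ is not cyclic and $p$ divides $|V|-1$, we get $\bar R=\mathrm{Sym}(4)$ and $|N|\ge22$. By Fact~\ref{f:lift}, $R=\gen{b,c}$, where $\bar b$ and $\bar c$ are $4$-cycles. Let $S$ consist of $\{b,c\}^\pm$, the whole coset $(1\,2)$, an inverse-closed subset of size $3$ or $4$ of the coset $(2\,3)$, and one of size $5$ or $6$ of the coset $(3\,4)$. As $|N|>14+6$, Lemma~\ref{l:weights}(b) shows that $N$ is invariant. The weights show that $A_1$ fixes the three transpositions, and hence every coset of $N$. So $b,c\in F$ and $A=R$. This is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:DRR}$]
Apply Lemma~\ref{l:DRR} if $R\in\E$, and Theorem~\ref{thm:GRR} otherwise.
\end{proof}

\end{document}
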